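\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Dirac edge states]{Effective operators for Dirac edge states in arbitrary simply connected domains}
\author{Claude}
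\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the planar Dirac operator with the infinite mass boundary condition and a large negative mass. Its square is a Laplacian with a strongly attractive condition of Robin type. In smooth domains its low-lying eigenvalues are known to be governed by the Dirac operator on the boundary. We remove all regularity assumptions: in every bounded simply connected domain the $n$th positive eigenvalue converges to $(2n-1)\pi/L$, where $L\in(0,\infty]$ is the length of the boundary. For finite $L$ we prove norm resolvent convergence, so that the edge states travel along the boundary with unit speed and without reflection. In every quasidisk, for example in the Koch snowflake, the eigenvalues are asymptotically in the ratio $1:3:5:\dots$, and their order is determined by the covering numbers of the boundary.
\end{abstract}

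\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem setting and previous results}

Let $\Omega\subset\RR^2\simeq\CC$ be a bounded simply connected domain. Assume for the moment that it is smooth, and view the counterclockwise unit tangent $\tau$ to $\partial\Omega$ as a complex number. The Dirac operator with mass $-m$ and the infinite mass (or MIT bag) boundary condition is
\begin{equation}\label{eq-A}
A^\Omega_m=\begin{pmatrix}-m&-2i\partial\\-2i\dbar&m\end{pmatrix},\quad
\dom A^\Omega_m=\big\{\psi\in H^1(\Omega,\CC^2):\ \psi_2=\tau\psi_1\text{ on }\partial\Omega\big\}.
\end{equation}
It goes back to Berry and Mondragon \cite{BM}, and its self-adjointness was proved by Benguria, Fournais, Stockmeyer and Van Den Bosch \cite{BFSV}. We are interested in its eigenvalues for $m\to+\infty$. The operator in the whole plane has the spectral gap $(-m,m)$. The eigenfunctions of $A^\Omega_m$ with energies well inside this gap are concentrated near the boundary, and they model the edge states of a topological insulator.

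The problem belongs to the theory of Robin Laplacians with a large parameter. If $\kappa$ is the curvature of the boundary, then
\[
\|A^\Omega_m\psi\|^2-m^2\|\psi\|^2=\int_\Omega|\nabla\psi|^2-\int_{\partial\Omega}\Big(m-\frac\kappa2\Big)|\psi|^2\dd s,
\]
see \cite{MOP}. Hence bounded eigenvalues of $A^\Omega_m$ correspond to eigenvalues $-\alpha^2+O(1)$ of a Robin Laplacian with parameter $\alpha=m$, acting on spinors subject to the boundary constraint.

For the scalar Robin Laplacian in a smooth domain, an effective operator on the boundary was found by Pankrashkin and Popoff \cite{PP}. Corners change the picture. Levitin and Parnovski \cite{LP} showed that they affect the leading term of the first eigenvalue. Khalile, Ourmi\`eres-Bonafos and Pankrashkin \cite{KOP} studied the eigenvalues $-\alpha^2+O(1)$ in polygons. They proved that the effective operator is decoupled by Dirichlet conditions at the vertices if all corners are concave or non-resonant, and they observed that this fails for the equilateral triangle. Pankrashkin \cite{P26} then identified the resonant openings as $\pi/3,\pi/5,\dots$ Thus the scalar effective operator depends in a delicate way on each singular point of the boundary.

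For the Dirac operator, the limit of large negative mass was first studied by Arrizabalaga, Le Treust and Raymond \cite{ALR} in three dimensions. Moroianu, Ourmi\`eres-Bonafos and Pankrashkin \cite{MOP} proved for smooth domains in all dimensions that the eigenvalues of $(A^\Omega_m)^2$ converge to those of the squared intrinsic Dirac operator of the boundary, and Flamencourt \cite{Fl} extended this to spin manifolds. In the plane the limits are $\big((2n-1)\pi/L\big)^2$, where $L$ is the length of $\partial\Omega$. These proofs use tubular coordinates and bounds on the curvature.

In non-smooth domains the operator itself is by now well understood. We refer to Le Treust and Ourmi\`eres-Bonafos \cite{LO} and Pizzichillo and Van Den Bosch \cite{PV} for corners, and to Behrndt, Holzmann, Stelzer-Landauer and Stenzel \cite{BHSS} for Lipschitz domains. Benhellal, K\"orner, Machado and Pankrashkin \cite{BKMP} recovered it, in a class of non-smooth domains, as the limit of operators with a large positive mass outside $\Omega$. We have not found in the literature any result on the limit $m\to+\infty$ in \eqref{eq-A} for non-smooth $\Omega$.

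On the other hand, edge states are expected to be insensitive to the shape of the edge. For the related domain wall models, Bal, Becker, Drouot, Fermanian Kammerer, Lu and Watson \cite{Bal} constructed wave packets traveling along smooth interfaces. Drouot \cite{Dr} recently proved reflectionless transmission through a single bend, and asked how the eigenvalues in the gap are distributed, and how they contribute to the dynamics, when one of the phases fills a large bounded region.

\subsection{Main results}

We ask the question of \cite{KOP}, namely what the effective operator on a singular boundary is, for the operator \eqref{eq-A}. It turns out to have a complete answer, in which no condition on the singularities appears.

From now on $\Omega$ is an \emph{arbitrary} bounded simply connected domain, and $\varphi$ is a conformal map of the unit disk $\DD$ onto $\Omega$. In Subsection~\ref{ss-def} we define $A^\Omega_m$ as the norm resolvent limit of the operators \eqref{eq-A} in the smooth domains $\varphi(r\DD)$ as $r\to1$. For Lipschitz domains this is the usual self-adjoint realization of \cite{BHSS}. We will see that the spectrum is discrete, symmetric with respect to $0$, and does not contain $0$. Denote the positive eigenvalues, with multiplicities, by $E_1(A^\Omega_m)\le E_2(A^\Omega_m)\le\dots$, and set
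\[
L:=\sup_{r<1}\int_0^{2\pi}r\,|\varphi'(re^{i\theta})|\dd\theta\in(0,+\infty].
\]
For a Jordan domain $L$ is the length of the boundary curve. In general it is the length of the boundary seen from inside, so that a slit is counted twice.

\begin{theorem}\label{thm1}
For any bounded simply connected domain $\Omega$ and any $n\in\NN$ one has
\[
\lim_{m\to+\infty}E_n(A^\Omega_m)=\frac{(2n-1)\pi}{L},
\]
where the right-hand side is $0$ if $L=+\infty$. In particular, the spectrum stays away from $0$ as $m\to+\infty$ if and only if the boundary has finite length.
\end{theorem}

For finite $L$ we identify the effective operator together with the eigenfunctions. Put
\[
\Phi(\theta+it):=\varphi(e^{-t+i\theta}),\qquad V:=|\Phi'|,\qquad \tau:=\Phi'/V,\qquad t>0.
\]
Then $\Phi$ extends continuously to $t=0$, the curve $\gamma(\theta):=\Phi(\theta)$ is absolutely continuous, and $V_0:=|\gamma'|>0$ almost everywhere. Let $s$ be the arc length, $\mathrm{d}s=V_0\dd\theta$. We regard the elements of $L^2(0,L)$ as antiperiodic functions of $s$ or of $\theta$, and denote
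\[
D:=-i\,\mathrm{d}/\mathrm{d}s\ \text{ in $L^2(0,L)$ with the condition } a(L)=-a(0).
\]
The formula
\begin{equation}\label{eq-J}
(J_ma)\big(\Phi(\theta+it)\big):=\sqrt m\;a(\theta)\,\frac{V_0(\theta)}{V(\theta+it)}\,e^{-mV_0(\theta)t}\binom{\tau^{-1/2}}{\tau^{1/2}}
\end{equation}
defines an isometry $J_m:L^2(0,L)\to L^2(\Omega,\CC^2)$. For small $t$ and almost every $\theta$, the number $V_0(\theta)t$ is asymptotic to the distance to the boundary. So $J_m$ attaches to $a$ the transverse profile of an edge state in a half-plane.

\begin{theorem}\label{thm2}
If $L<\infty$, then $\big\|(A^\Omega_m)^{-1}-J_mD^{-1}J_m^*\big\|\to0$ as $m\to+\infty$.
\end{theorem}

\begin{corollary}\label{cor3}
If $L<\infty$, then for any $a\in L^2(0,L)$ one has
\[
\lim_{m\to+\infty}\big\|e^{-iTA^\Omega_m}J_ma-J_m\,a(\cdot-T)\big\|=0,
\]
uniformly for the time $T$ in bounded sets. Here $a(\cdot-T)$ is the translate in the arc length.
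\end{corollary}

Hence, to the leading order, edge states pass without reflection or delay through corners of any opening, cusps, spirals, tips of slits and dense sets of such points.

If $L=\infty$, one may ask how the eigenvalues tend to zero. We answer this for quasidisks, i.e.\ images of $\DD$ under quasiconformal homeomorphisms of the plane. Let $N(\delta)$ be the least number of disks of radius $\delta$ needed to cover $\partial\Omega$.

\begin{theorem}\label{thm4}
Let $\Omega$ be a quasidisk. There are numbers $L_m$ and a constant $C>1$ such that $C^{-1}\le mL_m/N(1/m)\le C$ for large $m$, and for any fixed $n\in\NN$
\[
E_n(A^\Omega_m)=\frac{(2n-1)\pi}{L_m}\,\big(1+o(1)\big),\qquad m\to+\infty.
\]
In particular, $E_n(A^\Omega_m)/E_1(A^\Omega_m)\to2n-1$.
\end{theorem}

For the Koch snowflake the eigenvalues are therefore of exact order $m^{1-\log4/\log3}$, while their ratios are asymptotically the same as for a disk.

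Let us explain the method. The bracketing near the vertices used in \cite{KOP} is not available, since there is no list of model singularities. We write $A^\Omega_m$ in a real form and reduce its inverse to an operator on the boundary. To a solution $f$ of the homogeneous real equation we attach a primitive $H$ of $-2m\Im(f^2\dd z)$. It satisfies
\[
\Delta H=2m|\nabla H|,
\]
hence it obeys the maximum principle in any domain. The function $H$ is borrowed from the theory of the Ising model. It was introduced by Smirnov \cite{Sm}, developed by Chelkak and Smirnov \cite{CS}, and studied in the massive case, as a solution of an elliptic equation, by Park \cite{Park}. We use it in three ways. It gives an $L^4$ bound, which prevents concentration near the irregular part of the boundary. It provides a two-valued solution $F$, positive on the boundary, which replaces the explicit transverse profile. Finally, its polarization gives an exact one-dimensional differential equation on the boundary, which becomes the effective operator.

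The paper has the following structure. Section~\ref{s2} contains the definition of the operator and some facts from potential theory. In Section~\ref{s3} we work in smooth domains and obtain estimates which do not involve the curvature. Theorem~\ref{thm2} and Corollary~\ref{cor3} are proved in Section~\ref{s4}, Theorem~\ref{thm1} in Section~\ref{s5}, and Theorem~\ref{thm4} in Section~\ref{s6}. Section~\ref{s7} returns to the Robin problem and lists what remains open.

\section{Preliminaries}\label{s2}

\subsection{Notation}

We write $B(z,\rho)$ for an open disk, $|\Sigma|$ for the area of a set $\Sigma$, and $\osc$ for the oscillation of a function. Integrals without a differential are taken with respect to the area. For a bounded operator $Q$ we put
\[
s_j(Q):=\sup_{\dim X=j}\ \inf_{u\in X,\,\|u\|=1}\|Qu\|,
\]
so that $|s_j(Q)-s_j(Q')|\le\|Q-Q'\|$. The letters $C$ and $c$ denote positive constants independent of $m$.

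\subsection{The Dirac operator in a simply connected domain}\label{ss-def}

Let $D_0$ be the differential expression \eqref{eq-A} with $m=0$. For a spinor $\psi$ in $\Omega$ define
\[
\tilde\psi:=\big(\sqrt{\varphi'}\,\psi_1\circ\varphi,\ \overline{\sqrt{\varphi'}}\,\psi_2\circ\varphi\big),\qquad \cU_\varphi\psi:=|\varphi'|^{1/2}\tilde\psi .
\]
Then $D_0\tilde\psi=|\varphi'|\,\widetilde{D_0\psi}$, the boundary condition is preserved, and $\cU_\varphi$ is unitary from $L^2(\Omega,\CC^2)$ to $L^2(\DD,\CC^2)$.

The operator $A_0^\DD$ has compact resolvent, and a Fourier expansion shows that it is injective. By interpolation, $\dom|A^\DD_0|^{1/2}\subset H^{1/2}\subset L^4$. Hence $(A_0^\DD)^{-1}$ extends to a bounded map $L^{4/3}\to L^4$. Since $\varphi'\in L^2(\DD)$, the operator
\[
Q_\varphi:=|\varphi'|^{1/2}(A^\DD_0)^{-1}|\varphi'|^{1/2}
\]
is bounded and self-adjoint in $L^2(\DD,\CC^2)$. It is injective, because $D_0(A^\DD_0)^{-1}g=g$ in the sense of distributions. We define
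\[
A^\Omega_m:=\cU_\varphi^{-1}Q_\varphi^{-1}\cU_\varphi-m\operatorname{diag}(1,-1).
\]
This self-adjoint operator acts by the differential expression \eqref{eq-A}. It does not depend on $\varphi$, since $A^\DD_0$ is covariant under the automorphisms of $\DD$. Put $\varphi_r(\zeta):=\varphi(r\zeta)$ and $\Omega_r:=\varphi_r(\DD)$.

\begin{proposition}\label{prop-def}
\textup{(a)} For fixed $m$ and $r\to1$, the operators $\cU_{\varphi_r}A^{\Omega_r}_m\cU_{\varphi_r}^{-1}$ converge to $\cU_\varphi A^\Omega_m\cU_\varphi^{-1}$ in the norm resolvent sense, and $A^\Omega_m$ has compact resolvent.

\textup{(b)} If $\Omega$ is Lipschitz, then $\dom A^\Omega_m$ consists of the $\psi\in H^{1/2}(\Omega,\CC^2)$ with $D_0\psi\in L^2$ and $\psi_2=\tau\psi_1$ on $\partial\Omega$. For smooth $\Omega$ one recovers \eqref{eq-A}.
\end{proposition}

\begin{proof}
(a) We have $|\varphi_r'|^{1/2}\to|\varphi'|^{1/2}$ in $L^4$. So the compact operators $Q_{\varphi_r}$ converge in norm to $Q_\varphi$. The mass term is a fixed bounded perturbation.

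(b) We use the following facts from \cite{BHSS}, see also \cite[Section~3]{BKMP}. Smooth functions are dense in $\{\psi\in H^{1/2}:D_0\psi\in L^2\}$, the trace map is bounded from this space to $L^2(\partial\Omega)$, and $D_0$ is self-adjoint on the domain described in (b).

Let $\eta\in C^\infty(\overline\DD,\CC^2)$ satisfy the boundary condition. For $\psi\in C^\infty(\overline\Omega,\CC^2)$, Green's formula in $r\DD$ with $r\to1$ expresses $\langle D_0\tilde\psi,\eta\rangle-\langle\tilde\psi,D_0\eta\rangle$ as the usual boundary integral, because $\sqrt{\varphi'}$ is in the Hardy space $H^2$. The map $\psi\mapsto\tilde\psi$ preserves the $L^4$ norm in the domain and the $L^2$ norm on the boundary, so the formula extends by density. If $\psi$ satisfies the boundary condition, the boundary integral vanishes. Taking $\eta=(A_0^\DD)^{-1}g$ with $g\in C_c^\infty$ we get $\tilde\psi=(A_0^\DD)^{-1}\big(|\varphi'|\widetilde{D_0\psi}\big)$, i.e.\ $\psi\in\dom A^\Omega_0$. A self-adjoint operator has no proper self-adjoint extension, which gives both claims.
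\end{proof}

\subsection{Some facts from potential theory}

We will use three classical results.

First, if $G$ is a smooth bounded simply connected domain whose boundary has length $L_G$, then
\begin{equation}\label{eq-par}
\big|\{z\in G:\dist(z,\partial G)<t\}\big|\le L_G\,t\qquad\text{for all }t>0,
\end{equation}
see Sz.-Nagy \cite{SzN} and Hartman \cite{Ha}.

Second, let $\Gamma$ be a continuum which contains a point $\xi$ and leaves $B(\xi,\rho)$. Let $U$ be a bounded open set disjoint from $\Gamma$ with $\partial U\cap B(\xi,\rho)\subset\Gamma$. By Beurling's projection theorem \cite[Chapter~III]{GM}, the harmonic measure of $\partial U\setminus\Gamma$ seen from $z\in U$ is at most $C(|z-\xi|/\rho)^{1/2}$.

Third, a function with $|\Delta W|\le2m|\nabla W|$ solves $\Delta W=b\cdot\nabla W$ with $|b|\le2m$. So the strong maximum principle and Hopf's lemma apply to $W$ and $-W$, see \cite[Chapter~3]{GT}. We need a quantitative form in thin sets.

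\begin{lemma}\label{lem-thin}
Let $R\ge2$, and let $U$ be a bounded open set with the following property:
\begin{equation}\label{eq-thin}
\text{each $B(z,R/m)$, $z\in U$, contains a disk of radius $1/m$ disjoint from $U$.}
\end{equation}
Let $W\in C^2(U)\cap C(\overline U)$ satisfy $|\Delta W|\le2m|\nabla W|$ and $W\le1$. If $z\in U$ and $W\le0$ on $\partial U\cap B(z,\rho)$, then $W(z)\le Ce^{-cm\rho}$, where $C$ and $c$ depend only on $R$.
\end{lemma}

\begin{proof}
By scaling we assume $m=1$. Let $z'\in U$, let $z''$ be the center of the corresponding unit disk, and put $\varrho:=|\cdot-z''|$. The function $v(\varrho):=(e^{-4}-e^{-4\varrho})/(e^{-4}-e^{-8R})$ satisfies $\Delta v+2|\nabla v|<0$ for $\varrho\ge1$. Suppose that $W\le0$ on $\partial U\cap B(z',4R)$. The maximum principle in $U\cap B(z'',2R)$ gives
\[
W(z')\le v(R)\sup_{U\cap B(z',4R)}W_+ .
\]
Since $v(R)<1$, the claim follows by iteration.
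\end{proof}

\section{Analysis in smooth domains}\label{s3}

\subsection{The real form and the flux function}

Let $G$ be a smooth bounded simply connected domain with boundary $\Gamma$ and outer normal $\nu=-i\tau$. Denote
\[
d(z):=\dist(z,\Gamma),\qquad \ell:=m\int_Ge^{-md}.
\]
The number $\ell$ measures the length of $\Gamma$ at the scale $1/m$. By \eqref{eq-par} it does not exceed the length of $\Gamma$. In this subsection and the next one, the constants do not depend on $G$.

We view $L^2(G,\CC)$ as a \emph{real} Hilbert space. For a function $f$ we write
\[
f\sqrt\tau=x_f+iy_f\ \text{ on }\Gamma,\qquad Mf:=2\partial\bar f-imf,
\]
and we drop the index $f$ when possible. The real functions $x$ and $y$ are antiperiodic, as is $\sqrt\tau$. Let $\cH$ be the real $L^2$ space of antiperiodic functions on $\Gamma$.

Let $M^-$ and $M^+$ be the restrictions of $M$ to the functions in $H^1(G)$ with $y=0$ and with $x=0$, respectively. Under the map $f\mapsto(f,\bar f)/\sqrt2$, the operator $A^G_m$ is $-i$ times the complexification of $M^-$. In particular, its spectrum is symmetric. Multiplication of $f$ by $i$ relates $M^+$ to $A^G_{-m}$ in the same way. So $M^\pm$ are skew-adjoint with compact resolvents, and elliptic regularity holds for them up to the boundary. Integration by parts gives
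\begin{align}
\langle Mf,g\rangle+\langle f,Mg\rangle&=\langle x_f,y_g\rangle+\langle y_f,x_g\rangle,\label{eq-G1}\\
\|x_f\|^2-\|y_f\|^2&=2m\|f\|^2+2\langle Mf,if\rangle,\label{eq-G2}
\end{align}
where \eqref{eq-G2} is \eqref{eq-G1} with $g=if$. It follows that $\|(M^+)^{-1}\|\le1/m$.

By a \emph{solution} we mean a function, smooth up to the boundary, with $Mf=0$, i.e.\ $2\dbar f=-im\bar f$. Any solution satisfies $\Delta f=m^2f$. Moreover, the two-form $\mathrm{d}(f^2\dd z)$ is $2m|f|^2$ times the area form, hence it is real. So there is a real function $H=H_f$, the \emph{flux function}, with
\[
\mathrm{d}H=-2m\Im(f^2\dd z).
\]
Direct computation gives
\begin{gather}
|\nabla H|=2m|f|^2,\qquad\Delta H=2m|\nabla H|,\label{eq-H}\\
\partial_sH=-4m\,xy,\qquad\partial_\nu H=2m(x^2-y^2)\quad\text{on }\Gamma.\label{eq-Hb}
\end{gather}
Thus $H$ is subharmonic, and it attains both its maximum and its minimum on $\Gamma$.

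If a solution has $y=0$, then $H$ is constant and $f=0$. Hence $M^-$ is invertible. Since $M^+$ is invertible as well, one can prescribe either $x$ or $y$ as an arbitrary smooth function, and this determines a unique solution. We use the notation
\[
w:=-2my,\qquad Sx:=y,\qquad Px:=\sqrt{2m}\,f,\qquad Kw:=x .
\]
By \eqref{eq-G1} and \eqref{eq-G2}, $S$ extends to a skew-adjoint contraction of $\cH$, and $P$ extends to a contraction from $\cH$ to $L^2(G)$ with $P^*P=1+S^2$.

\begin{lemma}\label{lem-int}
Let $f$ be a solution in $B(z,\rho)$ with $\osc H_f\le\omega$, and let $m\rho\ge\delta>0$. Then
\[
|f(z)|^2+m^{-2}|\nabla f(z)|^2\le C_\delta\,\omega\,e^{-3m\rho/2}.
\]
\end{lemma}

\begin{proof}
Take $0\le\chi\in C_c^\infty(B(z,\rho))$ with $\chi=1$ in $B':=B(z,7\rho/8)$ and $\int|\Delta\chi|\le C$. Then
\[
4m^2\int\chi|f|^2=\int\big(H-H(z)\big)\Delta\chi\le C\omega .
\]
Since $\Delta f=m^2f$, we have $\int_{B'}f=f(z)\int_{B'}I_0(m|\cdot-z|)$, where $I_j$ denotes the modified Bessel function. The Cauchy--Schwarz inequality gives $|f(z)|^2\le C\omega/I_1(7m\rho/8)^2$, which implies the bound for $f(z)$. The bound for the gradient follows from the interior estimate in $B(z,\delta/(2m))$.
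\end{proof}

\begin{lemma}\label{lem-mass}
Let $f$ be a solution in $G$ and $\omega:=\osc H_f$. For any Borel set $\Sigma\subset G$ and any $R\ge1$ one has
\begin{gather}
2m\int_G|f|^4\le\omega\|x\|^2,\qquad \omega\le\|x\|\,\|w\|,\label{eq-L4}\\
2m\int_\Sigma|f|^2\le\big(2m\omega\,|\Sigma\cap\{d<R/m\}|\big)^{1/2}\|x\|+C\omega\ell e^{-R/2}.\label{eq-mass}
\end{gather}
Moreover, $K$ extends to a bounded operator in $\cH$ with $\|K\|\le C(\ell+1/m)$.
\end{lemma}

\begin{proof}
As $H$ is subharmonic, \eqref{eq-Hb} gives
\[
\int_G|\nabla H|^2\le\int_\Gamma(H-\min H)\,\partial_\nu H\dd s\le2m\omega\|x\|^2 .
\]
This is the first inequality in \eqref{eq-L4}. The second one holds because $\omega\le\frac12\int_\Gamma|\partial_sH|\dd s$ by the maximum principle.

To obtain \eqref{eq-mass}, use the Cauchy--Schwarz inequality in $\{d<R/m\}$ and Lemma~\ref{lem-int} in the rest of $\Sigma$. Now take $\Sigma=G$ and $R=1$. Since $m|\{d<1/m\}|\le e\ell$, the identity \eqref{eq-G2} yields
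\[
\|x\|^2-\|y\|^2\le C\sqrt{\omega\ell}\,\|x\|+C\omega\ell .
\]
Hence $\|x\|^2\le2\|y\|^2+C\omega\ell\le\|w\|^2/(2m^2)+C\ell\|x\|\|w\|$, which proves the last claim.
\end{proof}

\subsection{Reduction to the boundary}

The next formula is of Krein type, as is usual in the theory of boundary triples, cf.\ \cite{BHSS}.

\begin{proposition}\label{prop-krein}
One has $(M^-)^{-1}=(M^+)^{-1}+PKP^*$. For all $j\in\NN$,
\[
\big|s_j\big((A_m^G)^{-1}\big)-s_j(K)\big|\le2/m .
\]
\end{proposition}

\begin{proof}
Let $g$ be smooth and $u:=(M^+)^{-1}g$. By \eqref{eq-G1} we have $\langle g,f\rangle=\langle y_u,x_f\rangle$ for all solutions $f$, i.e.\ $P^*g=\sqrt{2m}\,y_u$. The solution $f$ with $y_f=-y_u$ is therefore $PKP^*g$, and $u+f\in\dom M^-$. This proves the formula.

Any smooth element of $\cH$ occurs as $y_u$, so $P^*$ has dense range and $P$ is injective. Hence $P=I(1+S^2)^{1/2}$ with an isometry $I$. Since $KS=SK=-1/(2m)$, we obtain $PKP^*=I\big(K-S/(2m)\big)I^*$. It remains to use $\|S\|\le1$ and $\|(M^+)^{-1}\|\le1/m$.
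\end{proof}

\subsection{A reference solution}

We return to the fixed domain $\Omega$. For fixed $m$, the norms of $(A^{\Omega_r}_m)^{-1}$ are bounded uniformly in $r$, because $\ell\le m|\Omega|$. By Proposition~\ref{prop-def}, the operator $A^\Omega_m$ is invertible, its spectrum is symmetric, and we can choose $r=r(m)\in(1-m^{-2},1)$ such that
\begin{equation}\label{eq-r}
\big\|\cU_\varphi(A^\Omega_m)^{-1}\cU_\varphi^{-1}-\cU_{\varphi_r}(A^{\Omega_r}_m)^{-1}\cU_{\varphi_r}^{-1}\big\|\le1/m .
\end{equation}
If $\varphi$ is continuous in $\overline\DD$, we also require $|\varphi_r-\varphi|\le1/m$. \emph{From now on $G:=\Omega_{r(m)}$ and $m\to+\infty$}, and the constants may depend on $\Omega$. All objects associated with $G$ depend on $m$, which is mostly not indicated. By Proposition~\ref{prop-krein},
\begin{equation}\label{eq-EK}
1/E_n(A^\Omega_m)=s_{2n}(K)+O(1/m).
\end{equation}
Note that $c\le\ell\le L$ for large $m$. Indeed, each horizontal line meeting a fixed disk in $G$ contains a segment of length $1/m$ lying in $G\cap\{d<1/m\}$.

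We use the coordinates $z=\Phi_m(\theta+it):=\varphi_r(e^{-t+i\theta})$ and put
\[
V_m:=|\Phi_m'|,\qquad \hat f:=\sqrt{\Phi_m'}\;f\circ\Phi_m,\qquad \cC:=\Phi_m(\{0<t<1\}).
\]
The equation for solutions becomes
\begin{equation}\label{eq-hat}
(\partial_\theta+i\partial_t)\hat f=-imV_m\overline{\hat f},
\end{equation}
and $\hat f=\sqrt{V_m}\,(x+iy)$ at $t=0$. For a solution in $G$, the function $\hat f$ is antiperiodic in $\theta$. We now construct a periodic one, which corresponds to a two-valued solution near $\Gamma$.

\begin{lemma}\label{lem-F}
There is a solution $F$ in the strip $0\le t\le2$ such that $\hat F$ is $2\pi$-periodic in $\theta$, and $y_F=0$, $x_F>0$ on $\Gamma$. Its flux function is periodic, equals $1$ on $\Gamma$, and satisfies $0\le H_F\le1-t/2$.
\end{lemma}

\begin{proof}
For $\mu\in[0,m]$ consider the operator $g\mapsto(\partial_\theta-i\partial_t)\bar g-i\mu V_mg$ on periodic functions in $0<t<2$ which are real at $t=0$ and $t=2$. For $\mu=0$, reflection reduces it to an operator with constant coefficients on a torus. This shows that it is skew-adjoint with compact resolvent and that its kernel consists of the real constants. The term with $\mu$ is bounded and skew-adjoint. The non-zero eigenvalues of a real skew-adjoint operator come in pairs $\pm i\lambda$, so the parity of the dimension of the kernel does not depend on $\mu$; this is the mod~$2$ index of Atiyah and Singer \cite{AS}. Hence the kernel for $\mu=m$ contains some $\hat F\ne0$.

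The form $\mathrm{d}H_F$ vanishes along both boundary lines. Therefore $H_F$ is periodic and constant on each of them. The two constants are different, since $F\ne0$. By Hopf's lemma, $\partial_\nu H_F=2mx_F^2$ does not vanish on $\Gamma$, so the larger constant is the one on $\Gamma$. After multiplying $F$ by a real number we may assume that $x_F>0$ and that the constants are $1$ and $0$. The upper bound holds because $H_F$ is subharmonic in $(\theta,t)$.
\end{proof}

For a solution $f$ in $G$ we normalize $H_f$ by $H_f(\varphi(0))=0$. Let $H_{f,F}$ be the unique primitive of $-2m\Im(fF\dd z)$ in the strip which is antiperiodic in $\theta$. A real linear combination $g=c_1f+c_2F$ is a solution in the strip, with the flux function
\[
H_g=c_1^2H_f+2c_1c_2H_{f,F}+c_2^2H_F .
\]
Denote by $h$ and $a$ the restrictions of $H_f$ and $H_{f,F}$ to $\Gamma$. By \eqref{eq-Hb} and polarization,
\begin{equation}\label{eq-a}
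\partial_sh=2xw,\qquad\partial_sa=x_Fw,\qquad a\text{ is antiperiodic}.
\end{equation}
The equation for $a$ is exact, and it is the origin of the effective operator. We will show that $f$ is close to $aF$.

\begin{lemma}\label{lem-deep}
Let $f$ be a family of solutions in $G$ such that $H_f$ and $a$ are uniformly bounded, and let $g=c_1f+c_2F$ with fixed $c_1,c_2$. Then $H_g$ is uniformly bounded for $0\le t\le1$, and it tends to $0$ uniformly for $t_0\le t\le1$, for any $t_0>0$. Moreover,
\begin{equation}\label{eq-decay}
|g|^2\le C\big(e^{-3md/2}+e^{-cm}\big)\quad\text{in }\cC\cap\{d\ge1/m\}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem-int} gives \eqref{eq-decay}. It also shows that $f$ is exponentially small for $t\ge t_0$, and that $F$ is exponentially small for $t_0\le t\le2-t_0$. So the three functions $H_f$, $H_{f,F}$, $H_F$ have oscillation $o(1)$ in the latter strip. The first one tends to zero by its normalization, and the second one by antiperiodicity. The third one tends to zero because $0\le H_F\le t_0/2$ at $t=2-t_0$ and $t_0$ can be decreased. Finally, $H_g$ is $4\pi$-periodic and bounded at $t=0$ and $t=1$, so the maximum principle gives the uniform bound.
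\end{proof}

We say that a family of solutions $f$ in $G$ is \emph{normalized} if $\|w\|^2\le C/\ell$.

\begin{lemma}\label{lem-norm}
Let $f$ be normalized. Then $H_f$ and $a$ are uniformly bounded. For $g\in\{f,F\}$, any Borel set $\Sigma\subset\cC$, any $R\ge1$ and any Lipschitz function $\chi$ one has
\begin{gather}
\|x_g\|^2+m\int_\cC|g|^4\le C\ell,\label{eq-n1}\\
2m\int_\Sigma|g|^2\le C\big(m\ell\,|\Sigma\cap\{d<R/m\}|\big)^{1/2}+C\ell e^{-R/2}+Ce^{-cm},\label{eq-n2}\\
\int_\Gamma\chi\,(x_g^2-y_g^2)\dd s=2m\int_\cC\chi|g|^2+\frac1{2m}\int_\cC\nabla\chi\cdot\nabla H_g+O\big(e^{-cm}\sup|\chi|\big).\label{eq-n3}
\end{gather}
\end{lemma}

\begin{proof}
Lemma~\ref{lem-mass} gives $\|x\|^2\le C\ell$ and $\osc H_f\le C$, and then \eqref{eq-n1} and \eqref{eq-n2} for $f$. Both $f$ and $F$ are exponentially small on the curve $t=1$. So \eqref{eq-n3} is Green's formula for $H_g$ in $\cC$. For the same reason, the proof of Lemma~\ref{lem-mass} applies to $F$ in $\cC$, with $\omega\le1$, $y_F=0$ and additional terms $O(e^{-cm})$. This gives \eqref{eq-n1} and \eqref{eq-n2} for $F$. By \eqref{eq-a} we have $|a|\le\|x_F\|\|w\|\le C$.
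\end{proof}

\subsection{Local comparison}

We now compare solutions near a boundary point, at the scale $1/m$.

\begin{definition}
A \emph{window} is a family of open sets $U\subset\cC$, each lying in the image of a half-disk of radius less than $1$ centered on $t=0$, together with points $\xi\in\partial U\cap\Gamma$, such that:
\begin{itemize}
\item[(i)] $m\dist(\xi,\partial U\setminus\Gamma)\to+\infty$;
\item[(ii)] for each $T>0$ there is $R$ such that, for large $m$, the set $U\cap\{d<T/m\}$ satisfies \eqref{eq-thin}, and $U\cap B(\xi,R/m)$ contains a point with $d\ge T/m$.
\end{itemize}
A uniformly bounded family of flux functions $H$ in $\overline U$ has \emph{level} $\lambda=\lambda_m$ if $H-\lambda\to0$ uniformly on $\partial U\cap\Gamma$ and
\begin{equation}\label{eq-level}
\lim_{T\to+\infty}\ \limsup_{m\to+\infty}\ \sup_{U\cap\{d\ge T/m\}}|H|=0 .
\end{equation}
We say that a function tends to zero \emph{inside the window} if it does so uniformly on $U\cap B(\xi,R/m)\cap\{d\ge\delta/m\}$, for all fixed $R,\delta>0$.
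\end{definition}

\begin{lemma}\label{lem-comp}
Let $g$ and $g_1$ be solutions in a window, with flux functions of levels $\lambda$ and $1$, respectively. Then $g^2-\lambda g_1^2\to0$ inside the window.
\end{lemma}

\begin{proof}
Let us show first that $\liminf\lambda\ge0$. Fix $T$ and take the point $z$ given by (ii). By (i) and Beurling's estimate, the harmonic measure of $\partial U\setminus\Gamma$ seen from $z$ tends to zero. As $H_g$ is subharmonic, $H_g(z)\le\lambda+o(1)$. By \eqref{eq-level}, $|H_g(z)|$ is arbitrarily small if $T$ is large. So we may assume that $\lambda\ge0$.

Then $\lambda H_{g_1}$ also solves $\Delta H=2m|\nabla H|$, and $W:=H_g-\lambda H_{g_1}$ satisfies $|\Delta W|\le2m|\nabla W|$. Given $\varepsilon>0$, choose $T$ such that, for large $m$, one has $|W|\le\varepsilon$ on $\partial U\cap\Gamma$ and on $U\cap\{d\ge T/m\}$. Apply Lemma~\ref{lem-thin} to suitable multiples of $\pm W-\varepsilon$ in $U\cap\{d<T/m\}$. By (i) we obtain $|W|\le\varepsilon+o(1)$ in $U\cap B(\xi,R/m)$, for any fixed $R$. Hence $W\to0$ uniformly on these sets.

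By Lemma~\ref{lem-int}, the second derivatives of $W$ are $O(m^2)$ inside the window. Therefore $|\nabla W|/m\to0$ inside the window. It remains to note that $|\nabla W|=2m|g^2-\lambda g_1^2|$.
\end{proof}

\begin{corollary}\label{cor-comp}
Let $f$ be normalized and $U$ be a window. Assume that $h$ and $a$ have oscillation $o(1)$ on $\partial U\cap\Gamma$, and that $H_f$, $H_F$, $H_{f+F}$ satisfy \eqref{eq-level}. Then $f-a(\xi)F\to0$ inside the window.
\end{corollary}

\begin{proof}
Write $h$ and $a$ for the values at $\xi$. The levels of $H_F$, $H_f$, $H_{f+F}$ are $1$, $h$ and $h+2a+1$. Inside the window, $f$ and $F$ are bounded, and Lemma~\ref{lem-comp} gives
\[
f^2=hF^2+o(1),\qquad fF=aF^2+o(1).
\]
For $g:=f-aF$ this implies $gF=o(1)$ and $g^2=(h-a^2)F^2+o(1)$. Consequently, $g^4=(h-a^2)(gF)^2+o(1)=o(1)$.
\end{proof}

\section{Boundaries of finite length: Proof of Theorem~\ref{thm2}}\label{s4}

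In this section $L<\infty$, so that $c\le\ell\le L$ and $\varphi'$ is in the Hardy space $H^1$. We recall from \cite[Chapters~2 and~3]{Du} that $\varphi$ is then continuous in $\overline\DD$, that $\gamma$ is absolutely continuous with $\gamma'\ne0$ almost everywhere, and that $\Phi'(\cdot+it)\to\gamma'$ in $L^1$ as $t\to0$.

\subsection{Windows at the points of differentiability}

Let $\theta_0$ be a point at which $\gamma'(\theta_0)$ exists and is not zero, and write $\gamma'(\theta_0)=V_0\tau_0$ with $|\tau_0|=1$. Put $\zeta_0:=e^{i\theta_0}$. The quotient $(\varphi(\zeta)-\varphi(\zeta_0))/(\zeta-\zeta_0)$ is in $H^{1/2}$ (the Hardy space), and its boundary values are bounded and continuous at $\zeta_0$. By Smirnov's theorem it is bounded, hence it is continuous at $\zeta_0$ in the closed disk. This means that
\[
\Phi(\theta_0+\eta)=\gamma(\theta_0)+\gamma'(\theta_0)\eta+o(|\eta|),\qquad\eta\to0,\quad\Im\eta\ge0 .
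\]
In particular, $\Phi'$ has the non-tangential limit $\gamma'(\theta_0)$. Since $1-r\le m^{-2}$, we can choose $R_m\to+\infty$ so slowly that $R_m=o(m)$ and
\begin{equation}\label{eq-flat}
\sup_{|\eta|\le4R_m,\ \Im\eta\ge0}\Big|m\big(\Phi_m(\theta_0+\eta/m)-\gamma(\theta_0)\big)-\gamma'(\theta_0)\eta\Big|\to0 .
\end{equation}
Define
\begin{gather*}
U:=\Phi_m\big(\{|\theta+it-\theta_0|<R_m/m,\ t>0\}\big),\qquad\xi:=\Phi_m(\theta_0),\\
\mathsf n(z):=\Im\big(\bar\tau_0(z-\gamma(\theta_0))\big).
\end{gather*}

\begin{lemma}\label{lem-win}
The family $U$ is a window, and uniformly in $U$ one has
\begin{equation}\label{eq-dn}
md=m\mathsf n+o(1)=V_0\,mt+o(1).
\end{equation}
If $f$ is normalized, then $H_f$, $H_F$, $H_{f+F}$ satisfy \eqref{eq-level}. Moreover, $F^2-\bar\tau_0e^{-2m\mathsf n}\to0$ inside the window.
\end{lemma}

\begin{proof}
The second equality in \eqref{eq-dn} is immediate from \eqref{eq-flat}. The upper bound for $d$ follows by considering the boundary point $\Phi_m(\theta)$. The lower bound follows from Rouch\'e's theorem in the disk of radius $t$ centered at $\theta+it$. The properties (i) and (ii) are now clear, since $U\cap\{d<T/m\}$ lies in the slab $|\mathsf n|<(T+1)/m$.

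In the rectangle $|\theta-\theta_0|\le R_m/m$, $1/m\le t\le1$, we have $c\le V_m\le C$, with constants depending on $\theta_0$. For $t\le R_m/m$ this follows from \eqref{eq-flat} and Cauchy's estimate. For larger $t$ it follows from the existence of the non-tangential limit. Koebe's theorem then gives $d\ge ct$ in the rectangle. Let $g\in\{f,F,f+F\}$. We integrate $|\partial_tH_g|\le2mV_m|g|^2$ from $t$ to $1$ and use Lemma~\ref{lem-deep}. If $mt$ is larger than a constant, this gives $|H_g|\le Ce^{-cmt}+o(1)$, which implies \eqref{eq-level}.

Finally, $\tau_0^{-1/2}e^{-m\mathsf n}$ is a solution whose flux function $e^{-2m\mathsf n}$ has level $1$. The last claim follows from Lemma~\ref{lem-comp}.
\end{proof}

\subsection{Convergence of the boundary operators}

For a solution $f$ in $G$ denote
\[
X_f(\theta,u):=\big(\sqrt{2V_m}\,\hat f\big)(\theta,u/m),\qquad(\theta,u)\in\Pi:=(0,2\pi)\times(0,\infty),
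\]
so that $\|X_f\|^2_{L^2(\Pi)}=2m\|f\|^2$. We define $X_F$ by the same formula for $u<m$ and set it to be zero for $u\ge m$. We identify $\cH$ with $L^2(0,2\pi)$ by the isometry $x\mapsto\hat x:=\sqrt{V_m}\,x$.

\begin{proposition}\label{prop-conv}
Let $f$ be a sequence of solutions in $G$, with $m\to+\infty$, such that $\hat w$ converges weakly to some $\hat w_\infty$. Let $a_\infty$ be the antiperiodic function with $\partial_\theta a_\infty=\sqrt{V_0}\,\hat w_\infty$. Then
\[
\hat x\to\sqrt{V_0}\,a_\infty\ \text{ in }L^2(0,2\pi),\qquad X_f\to\sqrt2\,V_0\,e^{-V_0u}a_\infty\ \text{ in }L^2(\Pi).
\]
\end{proposition}

\begin{proof}
It is sufficient to prove the claim along a subsequence of any subsequence. The family $f$ is normalized, and $h$ and $a$ have uniformly bounded variation by \eqref{eq-a} and \eqref{eq-n1}. By Helly's theorem we may assume that $a$ converges pointwise to a bounded function $a_*$, and that the measures $|\mathrm{d}h|+|\mathrm{d}a|$ converge weakly on the circle. We treat $g=f$ and $g=F$ together, setting $a_g:=a_*$ in the first case and $a_g:=1$ in the second one.

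\emph{Step 1: pointwise convergence.} Let $\theta$ be a point of differentiability as above which is not an atom of the limit measure. Then $h$ and $a$ have oscillation $o(1)$ on $\partial U\cap\Gamma$. So Corollary~\ref{cor-comp} and Lemma~\ref{lem-win} apply. Denote by $\varepsilon_m(\theta)\in\{\pm1\}$ the sign of $\Re\hat F(\theta,1/m)$. Since $\hat F^2=\Phi_m'F^2$, we obtain for almost every $\theta$
\begin{equation}\label{eq-pt}
\hat g(\theta+v/m,u/m)-\varepsilon_m(\theta)\,a_g(\theta)\sqrt{V_0(\theta)}\,e^{-V_0(\theta)u}\to0,
\end{equation}
locally uniformly in $(v,u)\in\RR\times(0,\infty)$.

\emph{Step 2: absence of concentration.} Consider the functions $e_m(\theta,u):=(V_m^2e^{-md})(\theta,u/m)$ on $\Pi$. Their integrals are equal to $\ell\le L$. By \eqref{eq-dn} they converge almost everywhere to $V_0^2e^{-V_0u}$, whose integral is exactly $L$. By Fatou's and Scheff\'e's lemmas they converge in $L^1(\Pi)$.

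For a Borel set $Z\subset\Pi$, let $\Sigma$ be the corresponding subset of $G$. Then $m|\Sigma\cap\{d<R/m\}|\le e^R\int_Ze_m$. As $f$ is exponentially small outside $\cC$, the estimate \eqref{eq-n2} gives
\[
\int_Z|X_g|^2\le C\Big(e^R\int_Ze_m\Big)^{1/2}+Ce^{-R/2}+Ce^{-cm}\qquad\text{for all }R\ge1 .
\]
So the sequence $|X_g|^2$ is uniformly integrable and tight. By \eqref{eq-pt} and Vitali's theorem,
\begin{equation}\label{eq-X}
X_g-\varepsilon_m\,a_g\sqrt2\,V_0\,e^{-V_0u}\to0\quad\text{in }L^2(\Pi).
\end{equation}
Since $\|y_g\|\to0$, the identity \eqref{eq-n3} with $\chi=1$ implies
\begin{equation}\label{eq-normx}
\|x_g\|^2\to\int_0^{2\pi}a_g^2V_0\dd\theta .
\end{equation}

\emph{Step 3: boundary values.} Write $\hat g=p+iq$. The imaginary part of \eqref{eq-hat} reads $\partial_tp+\partial_\theta q+mV_mp=0$. Fix a non-negative $\chi\in C_c^\infty(\RR\times[0,\infty))$ with $\int\chi(v,0)\dd v=1$. Integration by parts gives
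\[
p^\sharp(\theta):=\int p(\theta+v/m,0)\,\chi(v,0)\dd v=\iint\big((V_m\chi-\partial_u\chi)\,p-q\,\partial_v\chi\big)\dd v\dd u,
\]
where $V_m$, $p$, $q$ on the right are evaluated at $(\theta+v/m,u/m)$.

The integrand is uniformly integrable as a function of $(\theta,v,u)$. Indeed, on the support of $\chi$ the functions $p$ and $q$ are bounded in $L^4$ by \eqref{eq-n1}, the function $\sqrt{V_m}\,p$ is bounded in $L^2$, and $V_m$ converges to $V_0(\theta)$ in $L^1$. Furthermore, $\iint(V_0\chi-\partial_u\chi)e^{-V_0u}\dd v\dd u=1$. Hence \eqref{eq-pt} yields
\[
p^\sharp-\varepsilon_ma_g\sqrt{V_0}\to0\quad\text{in }L^1(0,2\pi).
\]
For $g=F$ we have $p^\sharp>0$, because $x_F>0$. It follows that $\varepsilon_m\to1$ in measure, so $\varepsilon_m$ can be omitted here and in \eqref{eq-X}.

The functions $\hat x_g=p(\cdot,0)$ are bounded in $L^2$, and $\hat x_g-p^\sharp$ tends weakly to zero. Thus $\hat x_g\to\sqrt{V_0}\,a_g$ weakly, and then strongly by \eqref{eq-normx}.

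\emph{Step 4: identification of the limit.} By \eqref{eq-a} we have $\partial_\theta a=\hat x_F\hat w$. Here $\hat x_F\to\sqrt{V_0}$ strongly and $\hat w\to\hat w_\infty$ weakly. Passing to the limit gives $a_*=a_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We identify the real space $L^2(0,L)$ with $L^2(0,2\pi)$ by $a\mapsto\sqrt{V_0}\,a$, and hence with $\cH$. Let $K_\infty$ be the inverse of $\mathrm{d}/\mathrm{d}s$ on antiperiodic functions. It is compact and skew-adjoint, and $D^{-1}=iK_\infty$ after complexification.

We identify $L^2(G)$ with $L^2(\Omega)$ by means of $\cU_\varphi^{-1}\cU_{\varphi_r}$. In terms of the function $\sqrt{V_m}\hat f$ of $(\theta,t)$, the real form of \eqref{eq-J} is then $a\mapsto\sqrt{2m}\,V_0e^{-mV_0t}a$, while $Px$ is $\sqrt m\,X_f(\theta,mt)$.

By Proposition~\ref{prop-conv} and the compactness of $K_\infty$, the operators $K-K_\infty$ and $PK-J_mK_\infty$ send any weakly convergent sequence of smooth functions to a sequence tending to zero in norm. Therefore,
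\[
\|K-K_\infty\|\to0,\qquad\|PK-J_mK_\infty\|\to0 .
\]
Since $\|P\|\le1$, we deduce $\|(P-J_m)K_\infty\|\to0$, and by taking adjoints $\|K_\infty(P-J_m)^*\|\to0$. Hence $\|PKP^*-J_mK_\infty J_m^*\|\to0$. It remains to apply Proposition~\ref{prop-krein} and \eqref{eq-r}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor3}]
Let $Da=\lambda a$. By Theorem~\ref{thm2}, $(A^\Omega_m)^{-1}J_ma-\lambda^{-1}J_ma\to0$. So the spectral measures of $A^\Omega_m$ associated with $J_ma$ concentrate at $\lambda$, and $e^{-iTA^\Omega_m}J_ma-e^{-iT\lambda}J_ma\to0$ uniformly for bounded $T$. The general case follows by linearity and density, since $e^{-iTD}a=a(\cdot-T)$.
\end{proof}

\section{Boundaries of infinite length: Proof of Theorem~\ref{thm1}}\label{s5}

The eigenvalues of $D$ are the odd multiples of $\pi/L$, and they are simple. So for $L<\infty$ the claim follows from Theorem~\ref{thm2}. Let $L=\infty$. By \eqref{eq-EK} we need to show that $s_k(K)\to+\infty$ for each $k\in\NN$.

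The radial limit $\gamma(\theta)$ of $\varphi$ exists for almost every $\theta$. We say that a closed arc of the circle is \emph{$\Lambda$-long} if its interior contains points $\theta_0<\dots<\theta_J$ at which $\gamma$ is defined and
\[
\sum_{j=1}^J|\gamma(\theta_j)-\gamma(\theta_{j-1})|>\Lambda .
\]
Such sums, taken over the whole circle, are unbounded. Otherwise $\gamma$ would agree almost everywhere with a function of bounded variation, $\partial_\theta\varphi(re^{i\theta})$ would be the Poisson integral of a finite measure, and $L$ would be finite. Each term of the sum is at most the diameter of $\Omega$. Hence, for any $\Lambda$, the circle contains as many disjoint $\Lambda$-long arcs as we wish.

\begin{lemma}\label{lem-cross}
Let $I$ be a $\Lambda$-long arc. Let $g$ be either $F$ or a family $f$ as in Lemma~\ref{lem-deep}, and assume that $H_g\ge1-o(1)$ on $I$. Denote by $\cC_I$ the part of $\cC$ in which $\theta_0<\theta<\theta_J$. Then $\liminf2m\int_{\cC_I}|g|^2\ge\Lambda$.
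\end{lemma}

\begin{proof}
Choose $t_0>0$ so small that the distances between consecutive sets $\Phi(\{\theta_j\}\times(0,2t_0))$ have a sum larger than $\Lambda$. For large $m$ these sets contain the sets $\Phi_m(\{\theta_j\}\times[0,t_0])$.

Fix $\varepsilon>0$. For large $m$ we have $H_g>1-\varepsilon$ on the bottom of each rectangle $[\theta_{j-1},\theta_j]\times[0,t_0]$, and $H_g<\varepsilon$ on its top by Lemma~\ref{lem-deep}. So for almost every $\lambda\in(\varepsilon,1-\varepsilon)$ the set $\{H_g=\lambda\}$ contains, in each rectangle, an arc joining the two vertical sides. The images of these arcs in $G$ have total length at least $\Lambda$. The coarea formula gives $2m\int_{\cC_I}|g|^2=\int_{\cC_I}|\nabla H_g|\ge(1-2\varepsilon)\Lambda$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm1}]
Assume that $s_k(K)\le B$ along a sequence $m\to+\infty$. Fix $\Lambda>0$ and choose disjoint $\Lambda$-long arcs $I_1,I_1',\dots,I_k,I_k'$, in this order. Let $\chi_j$ be a smooth function of $\theta$, supported in $I_j$, with $0\le\chi_j\le1$ and $\chi_j=1$ between the extreme marked points of $I_j$.

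Apply \eqref{eq-n3} to $g=F$ and $\chi=\chi_j^2$. The gradient term is $O(1/m)$, since
\[
\int_\cC\nabla\chi\cdot\nabla H_F=-\iint\chi''(\theta)H_F\dd\theta\dd t=O(1).
\]
So Lemma~\ref{lem-cross} gives $\|\chi_jx_F\|^2\ge\Lambda-o(1)$.

The functions $w_j:=\chi_jx_F/\|\chi_jx_F\|$, extended antiperiodically, are orthonormal in $\cH$. By the definition of $s_k$ there is a unit vector $w=\sum_jc_jw_j$ with $\|Kw\|\le B$. Let $f$ be the corresponding solution. Then $\|x\|\le B$, and $|H_f|\le B$ by \eqref{eq-L4}.

By \eqref{eq-a}, the function $a$ is monotone on each $I_j$ and locally constant outside these arcs. Its increment along $I_j$ has modulus at least $|c_j|\,\|\chi_jx_F\|$. Therefore $\mu:=\max|a|$ satisfies
\[
\mu^2\ge\frac{\Lambda-o(1)}{4k},
\]
and $|a|=\mu$ on one of the arcs $I_j'$. After passing to a subsequence we may assume that this arc $I'$ is fixed.

Let $g:=\pm f/\mu$, with the sign chosen so that $H_{g,F}=1$ on $I'$. Lemma~\ref{lem-deep} applies to $g$. Since $w=0$ on $I'$, the function $H_g$ is equal to a constant $\lambda$ there, and $H_{g-F}=\lambda-1$ on $I'$. The function $H_{g-F}$ is bounded and subharmonic in $I'\times(0,1)$, so
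\[
H_{g-F}\le\lambda-1+C\omega,
\]
where $\omega$ is the harmonic measure of the three other sides of this rectangle. At any fixed interior point the left-hand side tends to zero. Letting the point approach the middle of $I'$ we obtain $\liminf\lambda\ge1$.

Now Lemma~\ref{lem-cross} and \eqref{eq-G2} give $\|x_g\|^2\ge\Lambda-o(1)$. Hence
\[
B^2\ge\mu^2\|x_g\|^2\ge\frac{\Lambda^2}{4k}-o(1).
\]
This is impossible if $\Lambda$ is large enough.
\end{proof}

\section{Quasidisks: Proof of Theorem~\ref{thm4}}\label{s6}

\subsection{Geometric properties}

Let $\Omega$ be a quasidisk. Then $\varphi$ extends to a quasiconformal homeomorphism of the plane, so the domains $G$ are quasidisks with a uniform constant. We use the following standard properties, see \cite{GH} and \cite[Chapter~5]{Pom}. They hold for all $\xi\in\Gamma$ and $\rho\le c$, with constants independent of $m$.
\begin{itemize}
\item[(Q1)] The set $\Gamma\cap\overline{B(\xi,\rho)}$ is contained in an arc of $\Gamma$ of diameter at most $C\rho$.
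\item[(Q2)] The disk $B(\xi,\rho)$ contains a disk of radius $c\rho$ lying in $G$, and another one lying outside $G$.
\item[(Q3)] Each $z\in G$ can be joined to $\varphi(0)$ by a curve in $G$ along which $d\ge cl$, where $l$ is the arc length measured from $z$.
\item[(Q4)] There is $\beta>0$ such that $|B(\xi,\rho)\cap\{d<\delta\rho\}|\le C\delta^\beta\rho^2$ for all $\delta\in(0,1)$. This is the usual consequence of the porosity (Q2).
\end{itemize}

Put $N:=N(1/m)$. The Hausdorff distance between $\Gamma$ and $\partial\Omega$ is at most $1/m$. So a maximal $(1/m)$-separated subset of $\Gamma$ has between $cN$ and $CN$ points. We cover a neighborhood of $\Gamma$ by disks centered at these points. This gives $|\{d<t\}|\le CNt^2$ for $t\ge1/m$, and together with (Q2) and (Q4) we obtain
\begin{equation}\label{eq-ellN}
cN/m\le\ell\le CN/m,\qquad m\,|\{d<\delta/m\}|\le C\delta^\beta\ell\quad\text{for }\delta<1 .
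\end{equation}

\begin{lemma}\label{lem-quasi}
Let $f$ be normalized. The oscillation of $a^2$ on $\Gamma\cap\overline{B(\xi,m^{-3/4})}$ tends to zero uniformly in $\xi\in\Gamma$. If $\xi(z)$ denotes a point of $\Gamma$ nearest to $z$, then
\[
|f(z)|^2-a(\xi(z))^2|F(z)|^2\to0
\]
uniformly on $\{\delta\le md\le R\}$, for all $\delta,R>0$. Moreover, the number $L_m:=\|x_F\|^2$ satisfies $c\ell\le L_m\le C\ell$.
\end{lemma}

\begin{proof}
Take arbitrary points $\xi=\xi_m\in\Gamma$ and put $U:=G\cap B(\xi,m^{-3/4})$. By (Q2) and the uniform continuity of $\varphi^{-1}$, this is a window. Let us check the assumptions of Corollary~\ref{cor-comp}.

Let $z\in\cC$. Along the curve given by (Q3) we have $d\ge\max\{cl,d(z)-l\}\ge c'(l+d(z))$. We follow this curve until it reaches $t=1$ and use Lemma~\ref{lem-deep}. If $md(z)$ is larger than a constant, we get
\begin{equation}\label{eq-john}
|H_g(z)|\le Ce^{-cmd(z)}+o(1),\qquad g\in\{f,F,f+F\}.
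\end{equation}
So \eqref{eq-level} holds.

By (Q1), the set $\Gamma\cap\overline{B(\xi,m^{-3/4})}$ lies in an arc $I\subset B(\xi,Cm^{-3/4})$. Choose $0\le\chi\le1$ with $\chi=1$ on $I$ and $|\nabla\chi|\le m^{3/4}$, supported in a disk $B'$ of radius $O(m^{-3/4})$. For $g\in\{f,F\}$, the estimates \eqref{eq-n3} and \eqref{eq-n2} yield
\[
\int_Ix_g^2\dd s\le Cm\int_{\cC\cap B'}|g|^2+o(1)\le Cm^{-1/4}\ell^{1/2}+C\ell e^{-R/2}+o(1)
\]
for every $R$. Since $\ell\ge c$, the left-hand side is $o(\ell)$. As $\|w\|^2\le C/\ell$, the equations \eqref{eq-a} show that $h$ and $a$ have oscillation $o(1)$ on $I$. Hence Corollary~\ref{cor-comp} applies. The points $\xi_m$ were arbitrary, so the first two claims hold uniformly.

The bound $L_m\le C\ell$ is contained in \eqref{eq-n1}. For the lower bound, extend $H_F$ by $1$ outside $G$. By \eqref{eq-john} and (Q2), there is $R$ such that each disk $B(\xi,R/m)$, $\xi\in\Gamma$, contains a disk of radius $1/m$ on which $H_F\le1/2$ and another one on which $H_F=1$. The Poincar\'e inequality gives $\int_{B(\xi,R/m)}|\nabla H_F|\ge c/m$. We sum over the separated set, whose disks have bounded overlap. By \eqref{eq-n3} and \eqref{eq-ellN},
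\[
L_m=\int_\cC|\nabla H_F|+o(1)\ge cN/m-o(1)\ge c\ell .\qedhere
\]
\end{proof}

\subsection{Comparison with a Dirac operator on a circle}

Define an operator $K_0$ in $\cH$ by $K_0w:=x_Fa$, where $a$ is given by \eqref{eq-a}. Introduce the variable $\sigma$ by $\mathrm{d}\sigma=x_F^2\dd s$. The map $w\mapsto w/x_F$ is unitary from $\cH$ to the space of antiperiodic $L^2$ functions of $\sigma\in(0,L_m)$, and it transforms $K_0$ into the inverse of $\mathrm{d}/\mathrm{d}\sigma$. Therefore,
\begin{equation}\label{eq-K0}
s_{2n}(K_0)=\frac{L_m}{(2n-1)\pi}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $f$ be any family of solutions with $\|w\|^2=1/\ell$. Choose a constant $C_1\ge\sup a^2$ and put
\[
\chi(z):=\min\Big\{C_1,\ \min_{\xi\in\Gamma}\big(a(\xi)^2+C_1m^{3/4}|z-\xi|\big)\Big\}.
\]
Then $0\le\chi\le C_1$ and $|\nabla\chi|\le C_1m^{3/4}$. By Lemma~\ref{lem-quasi} we have $\chi(z)=a(\xi(z))^2+o(1)$ uniformly on $\{d\le R/m\}$, for each $R$.

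We split $\cC$ into three parts. The part $\{\delta\le md\le R\}$ has area at most $e^R\ell/m$, and $|f|^2-\chi|F|^2\to0$ uniformly on it. The parts $\{md<\delta\}$ and $\{md>R\}$ are estimated by \eqref{eq-n2} and \eqref{eq-ellN}. Together they give
\[
2m\int_\cC\big||f|^2-\chi|F|^2\big|\le o(\ell)+C\ell\big(\delta^{\beta/2}+e^{-R/2}\big).
\]
As $\delta$ and $R$ are arbitrary, the left-hand side is $o(\ell)$. We now use \eqref{eq-n3}, first for $f$ with the weight $1$, and then for $F$ with the weight $\chi$, in which case the gradient term is $O(m^{-1/4}\ell)$. This yields
\[
\|Kw\|^2=2m\int_\cC\chi|F|^2+o(\ell)=\int_\Gamma\chi\,x_F^2\dd s+o(\ell)=\|K_0w\|^2+o(\ell).
\]
The family was arbitrary, so
\[
\sup_{\|w\|=1}\big|\|Kw\|^2-\|K_0w\|^2\big|=o(\ell^2)=o(L_m^2).
\]
It follows that $s_{2n}(K)^2=s_{2n}(K_0)^2+o(L_m^2)$. The asymptotics of $E_n(A^\Omega_m)$ now follows from \eqref{eq-EK} and \eqref{eq-K0}. The two-sided bound for $L_m$ follows from Lemma~\ref{lem-quasi} and \eqref{eq-ellN}.
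\end{proof}

\section{Concluding remarks}\label{s7}

\subsection{Comparison with the scalar Robin problem}

In a smooth domain, a number $E\in(-m,m)$ is an eigenvalue of $A^\Omega_m$ if and only if there is a function $u\ne0$, the first component of the spinor, with
\[
-\Delta u=(E^2-m^2)u\ \text{ in }\Omega,\qquad\partial_\nu u+i\partial_su=(m-E)u\ \text{ on }\partial\Omega .
\]
Without the tangential derivative this is the Robin problem of \cite{KOP}, with $\alpha=m-E$ and an eigenvalue $-\alpha^2+O(m)$. Our results show that, for bounded $E$, the tangential term removes all dependence on the corners at the leading order. The reason is visible in Lemma~\ref{lem-F}. In every domain there is a solution at the energy $E=0$ which satisfies the boundary condition and vanishes nowhere on the boundary. In the language of \cite[Section~6]{KOP}, every singularity behaves as a resonant one. We do not obtain new results on the scalar Robin problem itself.

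\subsection{Remainders and other settings}

The proofs use compactness and give no rate of convergence. For curvilinear polygons we expect a correction of order $1/m$ with a contribution from each corner.

We do not treat a finite mass outside $\Omega$, which is the setting of the question in \cite{Dr}. The flux functions on the two sides of the interface would then have to be estimated together. The flux function also has no evident analog in higher dimensions, where a version of Theorem~\ref{thm1} would need different tools.

\begin{thebibliography}{99}

\bibitem{ALR} N.~Arrizabalaga, L.~Le Treust, N.~Raymond, \emph{On the MIT bag model in the non-relativistic limit}, Comm. Math. Phys. 354 (2017), 641--669.

\bibitem{AS} M.~F.~Atiyah, I.~M.~Singer, \emph{Index theory for skew-adjoint Fredholm operators}, Publ. Math. IH\'ES 37 (1969), 5--26.

\bibitem{Bal} G.~Bal, S.~Becker, A.~Drouot, C.~Fermanian Kammerer, J.~Lu, A.~Watson, \emph{Edge state dynamics along curved interfaces}, SIAM J. Math. Anal. 55 (2023); arXiv:2106.00729.

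\bibitem{BHSS} J.~Behrndt, M.~Holzmann, C.~Stelzer-Landauer, G.~Stenzel, \emph{Boundary triples and Weyl functions for Dirac operators with singular interactions}, Rev. Math. Phys. 36 (2024), 2350036.

\bibitem{BFSV} R.~D.~Benguria, S.~Fournais, E.~Stockmeyer, H.~Van Den Bosch, \emph{Self-adjointness of two-dimensional Dirac operators on domains}, Ann. Henri Poincar\'e 18 (2017), 1371--1383.

\bibitem{BKMP} B.~Benhellal, N.~K\"orner, D.~Machado, K.~Pankrashkin, \emph{MIT bag model and infinite mass limit in non-smooth domains}, arXiv:2609.08791.

\bibitem{BM} M.~V.~Berry, R.~J.~Mondragon, \emph{Neutrino billiards: time-reversal symmetry-breaking without magnetic fields}, Proc. Roy. Soc. London A 412 (1987), 53--74.

\bibitem{CS} D.~Chelkak, S.~Smirnov, \emph{Universality in the 2D Ising model and conformal invariance of fermionic observables}, Invent. Math. 189 (2012), 515--580.

\bibitem{Dr} A.~Drouot, \emph{Reflectionless edge states in Dirac models of topological insulators}, arXiv:2609.16949.

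\bibitem{Du} P.~L.~Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{Fl} B.~Flamencourt, \emph{A generalized MIT Bag operator on spin manifolds in the non-relativistic limit}, arXiv:2104.14489.

\bibitem{GM} J.~B.~Garnett, D.~E.~Marshall, \emph{Harmonic measure}, Cambridge University Press, 2005.

\bibitem{GH} F.~W.~Gehring, K.~Hag, \emph{The ubiquitous quasidisk}, American Mathematical Society, 2012.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Ha} P.~Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. 86 (1964), 705--727.

\bibitem{KOP} M.~Khalile, T.~Ourmi\`eres-Bonafos, K.~Pankrashkin, \emph{Effective operators for Robin eigenvalues in domains with corners}, Ann. Inst. Fourier 70 (2020), 2215--2301.

\bibitem{LO} L.~Le Treust, T.~Ourmi\`eres-Bonafos, \emph{Self-adjointness of Dirac operators with infinite mass boundary conditions in sectors}, Ann. Henri Poincar\'e 19 (2018), 1465--1487.

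\bibitem{LP} M.~Levitin, L.~Parnovski, \emph{On the principal eigenvalue of a Robin problem with a large parameter}, Math. Nachr. 281 (2008), 272--281.

\bibitem{MOP} A.~Moroianu, T.~Ourmi\`eres-Bonafos, K.~Pankrashkin, \emph{Dirac operators on hypersurfaces as large mass limits}, Comm. Math. Phys. 374 (2020), 1963--2013.

\bibitem{P26} K.~Pankrashkin, \emph{Non-resonant angles in a Robin eigenvalue problem}, arXiv:2610.13601.

\bibitem{PP} K.~Pankrashkin, N.~Popoff, \emph{An effective Hamiltonian for the eigenvalue asymptotics of the Robin Laplacian with a large parameter}, J. Math. Pures Appl. 106 (2016), 615--650.

\bibitem{Park} S.~C.~Park, \emph{Convergence of fermionic observables in the massive planar FK-Ising model}, Comm. Math. Phys. 396 (2022); arXiv:2103.04649.

\bibitem{PV} F.~Pizzichillo, H.~Van Den Bosch, \emph{Self-adjointness of two-dimensional Dirac operators on corner domains}, J. Spectr. Theory 11 (2021), 1043--1079.

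\bibitem{Pom} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{Sm} S.~Smirnov, \emph{Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model}, Ann. of Math. 172 (2010), 1435--1467.

\bibitem{SzN} B.~Sz.-Nagy, \emph{\"Uber Parallelmengen nichtkonvexer ebener Bereiche}, Acta Sci. Math. (Szeged) 20 (1959), 36--47.

\end{thebibliography}

\end{document}
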